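\documentclass[12pt,reqno]{amsart}
\usepackage[text={144mm,233mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title{Long gaps between Ramanujan primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sondow conjectured that the primes contain arbitrarily long strings of
Ramanujan primes, and arbitrarily long strings of non-Ramanujan primes.
We prove the second assertion in a quantitative form. For all large $X$,
the primes up to $X$ contain a string of more than $(\log X)^{0.27}$
non-Ramanujan primes, and some Ramanujan prime up to $X$ is at distance
more than $(\log X)^{1.27}$ from the next one. We obtain similar bounds
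for $c$-Ramanujan primes for every $0<c<1$. When $c>\log(1+\sqrt2)$ our
strings are longer than the coin-tossing model allows, and the exponent
tends to infinity as $c\to1$. The first of Sondow's assertions remains
open.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix a real number $c$ with $0<c<1$, and put
\[
 \rho_c(x)=\pi(x)-\pi(cx).
\]
For $n\ge1$, the $n$-th {\em $c$-Ramanujan prime} $R_{c,n}$ is the least
number such that $\rho_c(x)\ge n$ for all real $x\ge R_{c,n}$. Since
$\rho_c$ tends to infinity, and increases only at primes and in steps of
one, $R_{c,n}$ exists, is prime, and satisfies $\rho_c(R_{c,n})=n$. Thus
every $c$-Ramanujan prime $R$ has the property that
\begin{equation}\label{eq:min}
 \rho_c(x)\ge\rho_c(R)\qquad(x\ge R).
\end{equation}
For $c=\frac12$ one obtains the {\em Ramanujan primes}
$2,11,17,29,41,\ldots$, which appear in Ramanujan's proof \cite{Ram} of
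Bertrand's postulate. Sondow \cite{Son} showed that asymptotically half
of all primes are Ramanujan primes, and he made the following conjecture.

\begin{conjecture*}[Sondow]
For every $m$ there are $m$ consecutive primes that are all Ramanujan
primes, and there are $m$ consecutive primes none of which is a Ramanujan
prime.
\end{conjecture*}

Sondow, Nicholson and Noe \cite{SNN} tabulated the longest strings of
each kind, and compared them with the longest runs in tosses of a coin.
Amersi, Beckwith, Miller, Ronan and Sondow \cite{ABMRS} introduced the
$c$-Ramanujan primes, proved that they have relative density $1-c$, and
made the same comparison with a biased coin. Both papers report numerical
departures from the model.

Let $N_c(X)$ be the length of the longest string of consecutive primes up
to $X$ that contains no $c$-Ramanujan prime, and let
\[
 G_c(X)=\max_{R_{c,n}\le X}\,(R_{c,n+1}-R_{c,n}).
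\]
We know of no earlier proof that $N_{1/2}(X)$ is unbounded. The lower
bounds for $G_c(X)$ known to us are those inherited from gaps between
primes, such as that of Ford, Green, Konyagin, Maynard and Tao
\cite{FGKMT}, and they are all of size $(\log X)^{1+o(1)}$.

In this note we gain a power of $\log X$ in both problems. To describe
the exponent, for $s>1$ put $I_0(s)=1$ and
\[
 I_j(s)=\frac1{2^j\,j!}
 \int\limits_{\substack{v_1,\ldots,v_j\ge1/s\\ v_1+\cdots+v_j<1}}
 \frac{dv_1\cdots dv_j}{v_1\cdots v_j\sqrt{1-v_1-\cdots-v_j}}
 \qquad(j\ge1),
\]
and let
\[
 A(s)=\sum_{j\text{ even}}I_j(s),\qquad
 B(s)=\sum_{j\text{ odd}}I_j(s).
\]
The sums are finite, since $I_j(s)=0$ for $j\ge s$, and $A$ and $B$ are
continuous.

\begin{theorem}\label{thm:1}
Let $0<c<1$ and $1<\lambda<s$, and suppose that $B(s)<cA(s)$. Then there
are arbitrarily large $X$ for which
\begin{equation}\label{eq:main}
 N_c(X)>(\log X)^{\lambda-1}
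 \qquad\text{and}\qquad
 G_c(X)>(\log X)^{\lambda}.
\end{equation}
If $c$ is rational, then \eqref{eq:main} holds for all sufficiently large
$X$.
\end{theorem}

The proof, given in \S\ref{sec:2}, produces intervals $(x,x+y]$ with
$y=(\log x)^{s+o(1)}$ that contain fewer primes than the shorter
intervals $(cx,cx+cy]$. It uses the matrix method of Maier \cite{Mai}.
The device of sifting only by primes in certain residue classes is found
in the work of Richards \cite{Ric} and Shiu \cite{Shi}. Up to a common
factor, $A$ and $B$ are the upper and lower functions of Iwaniec's
half-dimensional sieve \cite{Iwa}, and Balog and Wooley \cite{BW} used
these in a Maier matrix to study sums of two squares. Our matrix is
arranged so that the lower function governs the interval at $x$ while the
upper function governs the interval at $cx$.

The case $c=\frac12$ settles the second half of Sondow's conjecture.

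\begin{corollary}\label{cor:1}
Let $0<\theta<\sinh^2\frac12=0.2715\ldots$\,. For all sufficiently large
$X$ we have
\[
 N_{1/2}(X)>(\log X)^{\theta}
 \qquad\text{and}\qquad
 G_{1/2}(X)>(\log X)^{1+\theta}.
\]
In particular, there are arbitrarily long strings of consecutive
non-Ramanujan primes.
\end{corollary}

We do not prove the first half of the conjecture. A single later value of
$\rho_c$ can show that a prime fails \eqref{eq:min}, whereas verifying
\eqref{eq:min} requires information about all later values, which our
method does not supply.

A power of $\log X$ is gained for every value of $c$.

\begin{corollary}\label{cor:2}
For every $0<c<1$, the conclusions of Theorem \ref{thm:1} hold whenever
$1<\lambda<\min\{2,\cosh^2c\}$.
\end{corollary}

In $\pi(X)$ independent tosses of a coin with a fixed bias, the longest
run has length $O(\log X)$ almost surely. Our last corollary shows that,
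for $c$ near $1$, this model does not give the right order of magnitude
for $N_c(X)$.

\begin{corollary}\label{cor:3}
If $\log(1+\sqrt2)<c<1$, then the conclusions of Theorem \ref{thm:1} hold
for some $\lambda>2$, and hence
\[
 \limsup_{X\to\infty}\frac{N_c(X)}{\log X}=\infty.
\]
For any given $\lambda>1$, they hold for all $c$ sufficiently close to
$1$.
\end{corollary}

Here $\log(1+\sqrt2)=0.8813\ldots$\,.

\section{Proofs}\label{sec:2}

The letter $p$ always denotes a prime, and $\gamma$ is Euler's constant.
We fix $s>1$, let $X\to\infty$, and write
\[
 L=\log X,\qquad z=\frac{L}{(\log L)^2},\qquad y=z^s,\qquad
 \kappa=2\sqrt{\frac{\e^{\gamma}}{\pi s}}.
\]
Implied constants may depend on any quantity that has been fixed. We
first record the form of Gallagher's prime number theorem that we need.

\begin{lemma}\label{lem:1}
Let $T=X^{1/\log L}$. There is a prime $p_0=p_0(X)$, tending to infinity
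with $X$, such that
\[
 \pi(2u;q,r)-\pi(u;q,r)=(1+o(1))\frac{u}{\varphi(q)L}
\]
uniformly for $u\asymp X$, $q\le T$, $p_0\nmid q$ and $\gcd(r,q)=1$.
\end{lemma}

\begin{proof}
By \cite[Theorem 7]{Gal} there is an absolute constant $c_1>0$ such that
\[
 \sum_{q\le T}\ \sideset{}{^*}\sum_{\psi\bmod q}
 \bigg|\sum_{u<p\le2u}\psi(p)\log p-\mathbf 1_{q=1}\,u\bigg|
 \ll u\exp\Big(-c_1\frac{\log u}{\log T}\Big)=o(u).
\]
Here $\psi$ runs over primitive characters, omitting at most one real
character whose $L$-function has a real zero within $O(1/\log T)$ of $1$.
The conductor of this exceptional character tends to infinity with $X$,
and it is an odd squarefree number times $1$, $4$ or $8$. Let $p_0$ be
its largest prime factor. If there is no exceptional character, let $p_0$
be any prime exceeding $T$. The lemma now follows from the orthogonality
of characters.
\end{proof}

Any fixed multiple of $\prod_{p\le z}p$ is less than $T$ when $X$ is
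large, so the moduli used below lie in the range of Lemma \ref{lem:1}.

\begin{lemma}\label{lem:2}
Fix a real nonprincipal character $\chi\bmod g$, an integer $t$ coprime
to $g$, and an integer $k\ge1$. Let $P$ be the product of the primes
$p\nmid g$ for which either $p\mid k$, or else $p\le z$, $p\ne p_0$ and
$\chi(p)=-1$. If $Y\asymp z^s$, then
\[
 \#\{m\le Y: m\equiv t\bmod g,\ \gcd(m,P)=1\}
 \sim\kappa\,\frac{Y}{g}\,\frac{\varphi(P)}{P}\times
 \begin{cases}
  A(s)&\text{if }\chi(t)=1,\\
  B(s)&\text{if }\chi(t)=-1.
 \end{cases}
\]
\end{lemma}

\begin{proof}
We may drop the condition $p\ne p_0$ from the definition of $P$. Indeed,
this matters only if $p_0\le z$. In that case $Y/p_0\gg z^{s-1}$, so an
upper bound sieve shows that $O(Y\varphi(P)/(p_0P))$ of the integers
counted are multiples of $p_0$. Also, $\varphi(P)/P$ changes by a factor
$1+o(1)$.

Let $\cS$ be the set of positive integers all of whose prime factors
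satisfy $\chi(p)=1$ and $p\nmid k$. Let $S(u)$ be the number of its
elements up to $u$, and let $S(u;r)$ be the number of these that are
congruent to $r\bmod g$. For a character $\psi\bmod g$, the series
$\sum_{n\in\cS}\psi(n)n^{-w}$ is the product of
$(L(w,\psi)L(w,\psi\chi))^{1/2}$ and an Euler product that converges
absolutely for $\Re w>\frac12$. It is singular at $w=1$ only when $\psi$
is principal or $\psi=\chi$. Hence the Selberg--Delange method
\cite[Chapter II.5]{Ten} gives, for a constant $C>0$,
\begin{equation}\label{eq:S}
 S(u)\sim\frac{Cu}{\sqrt{\log u}},\qquad
 S(u;r)\sim\frac{2S(u)}{\varphi(g)}\quad\text{if }\chi(r)=1,
\end{equation}
as $u\to\infty$. The primes in $\cS$ have density $\frac12$, so Wirsing's
theorem \cite{Wir} gives
\[
 S(Y)\sim\frac{\e^{-\gamma/2}}{\sqrt\pi}\,\frac{Y}{\log Y}
 \prod_{p\le Y,\ p\in\cS}\Big(1-\frac1p\Big)^{-1}.
\]
The primes up to $Y$ that are missing from this product are those
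dividing $gP$, and those in $(z,Y]$ with $\chi(p)=-1$. By Mertens'
theorem for arithmetic progressions, it follows that
\begin{equation}\label{eq:norm}
 \frac{2S(Y)}{\varphi(g)}
 \sim\frac{2\e^{\gamma/2}}{\sqrt\pi}\,\frac{Y}{g}\,
 \frac{\varphi(P)}{P}\,s^{-1/2}
 =\kappa\,\frac Yg\,\frac{\varphi(P)}{P}.
\end{equation}

Every integer counted in the lemma has the form $m=np_1\cdots p_j$, where
\[
 n\in\cS,\qquad p_i>z,\qquad\chi(p_i)=-1,\qquad(-1)^j=\chi(t).
\]
When $p_1,\ldots,p_j$ are given, the congruence $m\equiv t\bmod g$
confines $n$ to one class $r\bmod g$, and $\chi(r)=1$. Only $O(Y/z)$
integers $m\le Y$ have two equal factors $p_i$. For fixed
$0<\varepsilon<\frac12$, an upper bound sieve and \eqref{eq:S} show that
the number of $m$ with $p_1\cdots p_j>Y^{1-\varepsilon}$ is
\[
 \ll\sum_{n\in\cS,\ n\le Y^{\varepsilon}}\frac{Y}{n\log z}
 \ll\sqrt\varepsilon\,S(Y),
\]
with implied constants independent of $\varepsilon$. For the other
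choices of $p_1,\ldots,p_j$, write $p_i=Y^{v_i}$. By \eqref{eq:S}, the
number of choices for $n$ is then
\[
 (1+o(1))\,\frac{2S(Y)}{\varphi(g)}\,
 \frac{1}{p_1\cdots p_j\sqrt{1-v_1-\cdots-v_j}},
\]
uniformly. By Mertens' theorem, the measure that gives mass $1/p$ to
$v=\log p/\log Y$, for each $p\in(z,Y]$ with $\chi(p)=-1$, converges
weakly to $dv/(2v)$ on $[1/s,1]$. Summing over the $p_i$ and then letting
$\varepsilon\to0$, we find that each $j$ of the correct parity
contributes
\[
 (I_j(s)+o(1))\,\frac{2S(Y)}{\varphi(g)}.
\]
Together with \eqref{eq:norm}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:3}
Let $0<c<1$. For arbitrarily large $X$, and for all large $X$ if $c$ is
rational, there is a nonempty set $\cX$ of integers in $(X,2X]$ such
that, for every fixed $0<\eta\le1$,
\begin{align}
 \frac1{\#\cX}\sum_{x\in\cX}\big(\pi(x+\eta y)-\pi(x)\big)
 &\sim\kappa B(s)\,\frac{\eta y}{L},\label{eq:U}\\
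 \frac1{\#\cX}\sum_{x\in\cX}\big(\pi(cx+c\eta y)-\pi(cx)\big)
 &\sim\kappa A(s)\,\frac{c\eta y}{L}.\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $c=a/b$ with $\gcd(a,b)=1$, so that $b\ge2$. If $ab$
is not a square, put $d=1$. Otherwise $b$ is a square, and we let $d$ be
one of its prime factors. In both cases $b'=b/d$ has the same prime
factors as $b$, and $ab'$ is not a square. We can therefore fix an odd
prime $\ell\nmid ab$ such that $ab'$ is a quadratic nonresidue modulo
$\ell$. Let $Q$ be the product of the primes $p\le z$ that are
nonresidues modulo $\ell$ and do not divide $dp_0$. Then
$\gcd(d\ell,aQ)=\gcd(\ell,bQ)=1$. Put
\[
 \cX=\{bn: X<bn\le2X,\ d\ell n\equiv a\bmod Q\},
\]
so that
\[
 \#\cX\sim\frac{X}{bQ}=\frac{cX}{aQ}.
\]

The elements $x=bn$ of $\cX$ are the integers in $(X,2X]$ in one class
modulo $bQ$. For every integer $h$ we have
\[
 \ell(x+h)=\ell h+b'(d\ell n)\equiv\ell h+ab'\bmod b'Q,
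\]
so $x+h$ is coprime to $bQ$ if and only if $\ell h+ab'$ is. By Lemma
\ref{lem:1}, for each such $h$ with $1\le h\le\eta y$, the proportion of
$x\in\cX$ for which $x+h$ is prime is $(1+o(1))bQ/(\varphi(bQ)L)$. For
the other $h$ it is zero. Now apply Lemma \ref{lem:2} with $g=\ell$, with
$\chi$ the Legendre symbol, and with $t=ab'$ and $k=b$. The number $P$
has the same prime factors as $bQ$, and $\chi(t)=-1$, so the number of
relevant $h$ is asymptotic to $\kappa B(s)\eta y\,\varphi(bQ)/(bQ)$. This
gives \eqref{eq:U}.

Likewise, the numbers $cx=an$ are the integers in $(cX,2cX]$ in one class
modulo $aQ$, and
\[
 d\ell(cx+h)\equiv d\ell h+a^2\bmod aQ.
\]
If $d\ell h+a^2$ is coprime to $aQ$ and $1\le h\le c\eta y$, then $cx+h$
is prime for a proportion $(1+o(1))aQ/(\varphi(aQ)L)$ of the $x\in\cX$.
Apply Lemma \ref{lem:2} with $g=d\ell$, with $\chi$ induced by the
Legendre symbol modulo $\ell$, and with $t=a^2$ and $k=a$. This time $P$
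has the same prime factors as $aQ$, and $\chi(t)=1$. We obtain
\eqref{eq:D}.

Now suppose that $c$ is irrational. We let $X$ run over the squares of
the denominators of the convergents to $c$. Let $Q$ be the product of the
primes $p\le z$ with $p\equiv2\bmod3$ and $p\ne p_0$. Choose $r_1$ and
$r_2$ with $3r_1\equiv2$ and $3r_2\equiv1\bmod Q$, and put
\[
 \cX=\{x\in(X,2X]\cap\mathbb Z:
 x\equiv r_1\bmod Q,\ \lfloor cx\rfloor\equiv r_2\bmod Q\}.
\]
If $x=r_1+Qn$, the second congruence says that $cn$ lies in a certain
interval of length $1/Q$ modulo $1$. By our choice of $X$, any $\sqrt X$
consecutive multiples of $c$ have discrepancy $O(X^{-1/2})$ modulo $1$.
As $Q=X^{o(1)}$, it follows that
\begin{equation}\label{eq:size}
 \#\cX\sim X/Q^2.
\end{equation}

Let $\alpha$ be $c$ or $1/c$. Then $\alpha$ is within $O(1/X)$ of a
reduced fraction whose denominator has order $\sqrt X$. Consequently, for
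integers $i$ and $1\le j\le Q^2$, the number $\beta=(j\alpha+i)/Q$ is
within $O(Q/X)$ of a reduced fraction $r/q$ with $q=X^{1/2+o(1)}$. Write
$e(v)$ for $\exp(2\pi\sqrt{-1}\,v)$. Vinogradov's estimate
\cite[Chapter 25]{Dav},
\[
 \sum_{n\le u}\Lambda(n)e(rn/q)
 \ll\big(uq^{-1/2}+u^{4/5}+u^{1/2}q^{1/2}\big)(\log u)^4,
\]
and partial summation give $\sum_{u<p\le2u}e(\beta p)\ll X^{5/6}$ for
$u\asymp X$. Using the variable $i$ to detect a congruence, we get the
same bound for the sum of $e(j\alpha p/Q)$ over the primes in $(u,2u]$ in
any one class modulo $Q$. The Erd\H os--Tur\'an inequality
\cite[Chapter 1]{Mon}, with frequencies $j\le Q^2$, and Lemma \ref{lem:1}
now show that
\begin{equation}\label{eq:equi}
 \#\{u<p\le2u: p\equiv r\bmod Q,\ \alpha p/Q\in J\bmod1\}
 \sim\frac{|J|\,u}{\varphi(Q)L},
\end{equation}
uniformly for $u\asymp X$, $\gcd(r,Q)=1$ and intervals $J$ of length
$|J|\asymp1/Q$.

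Let $1\le h\le y+1$. The class $r_1+h$ is coprime to $Q$ exactly when
$3h+2$ is. In that case \eqref{eq:equi}, with $\alpha=c$, $u=X$ and
$|J|=1/Q$, shows that $x+h$ is prime for $(1+o(1))X/(Q\varphi(Q)L)$
elements $x$ of $\cX$. Lemma \ref{lem:2} with $g=3$, $t=2$ and $k=1$,
together with \eqref{eq:size}, gives \eqref{eq:U}.

For large $X$, the map $x\mapsto\lfloor cx\rfloor$ is injective on $\cX$.
Apart from $O(1)$ elements, its image consists of the integers
$n\in(cX,2cX]$ with $n\equiv r_2\bmod Q$ for which $[n/c,(n+1)/c)$
contains an integer congruent to $r_1\bmod Q$. The last condition says
that $n/(cQ)$ lies in a certain interval of length $1/(cQ)$ modulo $1$.
The class $r_2+h$ is coprime to $Q$ exactly when $3h+1$ is. In that case
\eqref{eq:equi}, with $\alpha=1/c$, $u=cX$ and $|J|=1/(cQ)$, shows that
$\lfloor cx\rfloor+h$ is prime for $(1+o(1))X/(Q\varphi(Q)L)$ elements
$x$ of $\cX$. The interval $(cx,cx+c\eta y]$ contains
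$\lfloor cx\rfloor+h$ for $1\le h\le c\eta y$, and for no $h>c\eta y+1$.
Hence Lemma \ref{lem:2} with $g=3$, $t=1$ and $k=1$ gives \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $X$ and $\cX$ be as in Lemma \ref{lem:3}, and put
\[
 \delta=\kappa\,(cA(s)-B(s))>0,\qquad
 \Delta(x)=\rho_c(x)-\rho_c(x+y).
\]
Subtracting \eqref{eq:U} from \eqref{eq:D}, with $\eta=1$, we find that
\begin{equation}\label{eq:drop}
 \frac1{\#\cX}\sum_{x\in\cX}\Delta(x)\sim\frac{\delta y}{L}.
\end{equation}
In particular, some $x\in\cX$ has $\Delta(x)\ge\delta y/(2L)$. If $p$ is
the $j$-th largest prime not exceeding $x$, where $1\le j\le\Delta(x)$,
then
\[
 \rho_c(p)\ge\rho_c(x)-(j-1)>\rho_c(x+y).
\]
By \eqref{eq:min}, none of these $\Delta(x)$ consecutive primes is a
$c$-Ramanujan prime. Therefore
\begin{equation}\label{eq:N}
 N_c(2X)\ge\frac{\delta y}{2L}.
\end{equation}

Next, fix $0<\eta\le1$ with $\kappa A(s)c\eta<\delta$. If the interval
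$(x,x+\eta y]$ contains a $c$-Ramanujan prime $R$, then \eqref{eq:min}
gives
\[
 \Delta(x)\le\rho_c(x)-\rho_c(R)\le\pi(cx+c\eta y)-\pi(cx).
\]
In view of \eqref{eq:D} and \eqref{eq:drop}, this cannot hold for every
$x\in\cX$ once $X$ is large. Hence one of these intervals contains no
$c$-Ramanujan prime, and
\begin{equation}\label{eq:G}
 G_c(2X)\ge\eta y.
\end{equation}
Since $y=L^{s+o(1)}$ and $\lambda<s$, the bounds \eqref{eq:N} and
\eqref{eq:G} give \eqref{eq:main} with $2X$ in place of $X$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:1} and \ref{cor:2}]
For $1<s\le2$ we have $A(s)=1$ and
\begin{equation}\label{eq:B}
 B(s)=\frac12\int_{1/s}^1\frac{dv}{v\sqrt{1-v}}
 =\operatorname{artanh}\sqrt{1-1/s}
 =\operatorname{arcosh}\sqrt s.
\end{equation}
Thus $B(s)<cA(s)$ whenever $1<s<\min\{2,\cosh^2c\}$, and Corollary
\ref{cor:2} follows from Theorem \ref{thm:1}. Corollary \ref{cor:1} is
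the case $c=\frac12$, $\lambda=1+\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
By \eqref{eq:B} we have $B(2)/A(2)=\log(1+\sqrt2)$. If $c$ exceeds this
number, then $B(s)<cA(s)$ for some $s>2$ by continuity. This gives the
first assertion.

For the second it suffices to show that $A(s)>B(s)$ for every $s>1$. Let
$\cS$ be as in the proof of Lemma \ref{lem:2}, with $g=3$ and $k=1$, and
let $\Psi$ be the number of elements of $\cS$ up to $Y=z^s$ that have no
prime factor greater than $z$. By inclusion--exclusion,
\[
 \Psi=\sum_{j\ge0}(-1)^j
 \sum_{\substack{z<p_1<\cdots<p_j\\ p_1,\ldots,p_j\in\cS}}
 S\Big(\frac{Y}{p_1\cdots p_j}\Big).
\]
The primes in $\cS$ have density $\frac12$, so the calculation in the
proof of Lemma \ref{lem:2} shows that the inner sum is
$(I_j(s)+o(1))S(Y)$. Hence
\[
 \Psi=(A(s)-B(s)+o(1))\,S(Y).
\]

On the other hand, fix an integer $j>s$, and consider the numbers
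$np_1\cdots p_j\le Y$, where $n\in\cS$ and $p_1<\cdots<p_j$ are primes in
$\cS\cap(Y^{1/(j+1)},Y^{1/j}]$. These numbers are distinct, because
$n<Y^{1/(j+1)}$, and they are all counted by $\Psi$. By \eqref{eq:S} we
have $S(u)\gg uS(Y)/Y$ for $1\le u\le Y$, so Mertens' theorem gives
\[
 \Psi\gg S(Y)\sum_{p_1<\cdots<p_j}\frac1{p_1\cdots p_j}\gg S(Y).
\]
It follows that $A(s)>B(s)$. Given $\lambda>1$, we may therefore apply
Theorem \ref{thm:1} with $s=\lambda+1$ to every $c$ with
$B(s)/A(s)<c<1$.
\end{proof}

\end{document}
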